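\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\PEL}{\Lambda_{\mathsf{PE}}}
\newcommand{\gen}[1]{\boxed{#1}}
\newcommand{\p}{\mathsf p}
\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\hgt}{\mathrm{ht}}

\title{The Length of Reductions in the Probabilistic Event Lambda-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The probabilistic event lambda-calculus of Dal Lago, Guerrieri and Heijltjes is confluent, and its simply typed terms are strongly normalizing. We strengthen both theorems. We characterize strong normalization for all terms, typed or not, and determine the length of the longest reductions. For permutative reduction on terms of size $n$ it is a tower of exponentials of height $n/3+O(1)$, which answers a question of those authors. For simply typed terms of rank $r\geq2$ it is a tower whose height is itself $(r-1)$-fold exponential in $\Theta(n)$, and one generator suffices to attain this. We give matching bounds in the remaining ranks as well. Finally, we bound the number of steps needed to close a confluence diagram. For typed terms of fixed rank this number is elementary.
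\end{abstract}

\section{Introduction}

The probabilistic event lambda-calculus $\PEL$ of Dal Lago, Guerrieri and Heijltjes~\cite{DGH} splits a probabilistic sum in two. A \emph{generator} $\gen a.M$ tosses a coin and names the outcome $a$, and a \emph{choice} $M\oplus_aN$ consults that outcome. Next to $\beta$-reduction there are \emph{permutative} rules, which move choices and generators outward. The two theorems of~\cite{DGH}, confluence and strong normalization for simple types, say that all reductions from a typed term end, and that they end in the same normal form. But how long do they take, and which other terms have this property? The first question was left open even for the permutative rules alone: a footnote in~\cite[Section~3]{DGH} reports super-exponential growth in a simulation and asks for a rigorous result.

To see where the growth comes from, take the following term, whose normal form has eight outcomes.
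\[
 \gen a.\gen b.\gen c.\;z\,(x\oplus_ay)\,(x\oplus_by)\,(x\oplus_cy)
\]
Moving $\oplus_c$ out leaves two copies of $\oplus_b$. Moving both of these out leaves eight copies of $\oplus_a$, and moving those out gives $2^8$ branches. Every label adds an exponential. Moreover, a generator can extend its scope over the choices of another:
\[
 (\lambda u.\gen b.M)\,(x\oplus_ay)\quad\tto\quad\gen b.(\lambda u.M)\,(x\oplus_ay)~.
\]
In this way every \emph{copy} of a generator made by $\beta$-reduction can add an exponential too.

We show that these two mechanisms account for the worst case. Write
\[
 \exp_0(x)=x\qquad \exp_{k+1}(x)=2^{\exp_k(x)}\qquad \tow(k)=\exp_k(1)~,
\]
and let the \emph{rank} of a typed term be the greatest order of the type of an abstraction in it. The longest reductions from terms of size $n$ are then as follows, with matching upper and lower bounds in each line.
\[
\begin{array}{l@{\qquad}l}
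 \text{untyped, permutative steps only} & \tow(n/3+O(1))\\
 \text{simply typed, rank }r\leq1 & \tow(n/3+O(1))\\
 \text{simply typed, rank }r\leq1\text{, with }k\geq1\text{ generators} & \exp_{k+r}(\Theta(n))\\
 \text{simply typed, rank }r\geq2\text{, one or more generators} & \tow(\exp_{r-1}(\Theta(n)))\\
 \text{simply typed, any rank} & \tow(\tow(\Theta(n)))
\end{array}
\]
All constants are explicit, though we do not determine the best ones. The upper bounds come from a theorem without types: a term is strongly normalizing exactly when its \emph{run tree} is finite, and evaluating this tree as an arithmetic expression bounds every reduction. Strong normalization for polymorphic and intersection types is a consequence.

We recall the calculus (Section~\ref{sec:calc}); construct long reductions (Section~\ref{sec:long}); characterize strong normalization (Section~\ref{sec:SN}); derive the bounds above (Section~\ref{sec:typed}); and give a quantitative form of confluence (Section~\ref{sec:conf}).

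\subsection{Related work}

In~\cite{DGH}, permutative reduction is shown to terminate by a recursive path order, and typed reduction by reducibility. Neither proof states a bound. For a fixed number of labels, a primitive recursive bound on permutative reduction follows from Hofbauer's analysis of path orders~\cite{Hofbauer}. Later type systems for $\PEL$ and its extensions~\cite{ADP,HM,DH} concern the \emph{probability} of termination. Heijltjes~\cite{Heijltjes} characterizes strong normalization for the Functional Machine Calculus, a descendant of $\PEL$ without the rules that distribute over a choice. Zantema and van de Pol~\cite{ZP} study such rules for decision diagrams and give efficient strategies for them. We know of no earlier bound on arbitrary reductions of typed terms in $\PEL$.

For the pure simply typed $\lambda$-calculus, Beckmann~\cite{Beckmann}, improving on Schwichtenberg~\cite{Schwichtenberg}, showed that the longest reductions at order $r$ have length $\exp_r(\Theta(n))$. Clairambault~\cite{Clairambault} proved related bounds for linear head reduction and for games, which also cover non-determinism. Our run trees adapt the head reduction trees of~\cite{Schwichtenberg,Beckmann} to the Krivine machine~\cite{Krivine}, and Lemma~\ref{lem:height} is the counterpart of Beckmann's upper bound. Running each argument separately is a standard device for strong normalization~\cite{RSSX,Heijltjes}, as is the use of iterated Church numerals for lower bounds. Our arithmetic operations are a strict variant of Bennett's commutative hyperoperations~\cite{Bennett}. The new ingredient in the upper bounds is an assignment of these operations to generators that survives duplication and the extension of scope.

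The size of confluence diagrams in the pure $\lambda$-calculus has been bounded by Ketema and Simonsen~\cite{KS} and by Fujita~\cite{Fujita}. Like them, we count the steps in a proof of confluence. Only that part of the paper uses results of~\cite{DGH}.

\section{The probabilistic event $\lambda$-calculus}
\label{sec:calc}

\begin{definition}[\cite{DGH}]
The terms of $\PEL$ are
\[
 M,N\quad::=\quad x~\mid~\lambda x.M~\mid~MN~\mid~M\oplus_aN~\mid~\gen a.M
\]
where $\gen a$ binds the \emph{label} $a$. They are taken up to renaming of bound variables and labels. A term without free labels is \emph{label-closed}.
\end{definition}

The \emph{size} $|M|$ is the number of nodes of the syntax tree, and its \emph{inner} nodes are those other than variables. Heights of trees count edges. A generator is \emph{binding} if its label occurs in its scope.

Reduction needs an order on labels. We take free labels to be positive integers, with their usual order. A bound label is greater than every integer and every label bound further out. On label-closed terms this is the order of~\cite{DGH}. We write $\ell(M)$ for the greatest integer label in $M$, or $0$ if there is none, and $M\{j/a\}$ for $M$ with the label $a$ replaced by $j$.

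\subsection{Reduction}

\begin{figure}[t]
\[
\begin{array}{r@{~}c@{~}l@{\qquad}l@{\qquad}l}
 (\lambda x.N)M &\to_\beta& N[M/x] && (\beta)\\[4pt]
 N\oplus_aN &\to_\p& N && (\mathsf i)\\
 (N\oplus_aM)\oplus_aP &\to_\p& N\oplus_aP && (\mathsf c_1)\\
 N\oplus_a(M\oplus_aP) &\to_\p& N\oplus_aP && (\mathsf c_2)\\[4pt]
 \lambda x.(N\oplus_aM) &\to_\p& (\lambda x.N)\oplus_a(\lambda x.M) && ({\oplus}\lambda)\\
 (N\oplus_aM)P &\to_\p& NP\oplus_aMP && ({\oplus}\mathsf f)\\
 N(M\oplus_aP) &\to_\p& NM\oplus_aNP && ({\oplus}\mathsf a)\\
 (N\oplus_aM)\oplus_bP &\to_\p& (N\oplus_bP)\oplus_a(M\oplus_bP) & a<b & ({\oplus}{\oplus}_1)\\
 N\oplus_b(M\oplus_aP) &\to_\p& (N\oplus_bM)\oplus_a(N\oplus_bP) & a<b & ({\oplus}{\oplus}_2)\\
 \gen b.(N\oplus_aM) &\to_\p& (\gen b.N)\oplus_a(\gen b.M) & a\neq b & ({\oplus}\square)\\[4pt]
 \gen a.N &\to_\p& N & a\notin N & (\mathsf{void})\\
 \lambda x.\gen a.N &\to_\p& \gen a.\lambda x.N && (\square\lambda)\\
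 (\gen a.N)M &\to_\p& \gen a.(NM) & a\notin M & (\square\mathsf f)
\end{array}
\]
\caption{The reduction rules of~\cite{DGH}}
\label{fig:rules}
\end{figure}

\emph{Reduction} ${\to}={\to_\beta}\cup{\to_\p}$ applies the rules of Figure~\ref{fig:rules} in any context, and $\tto$ is its reflexive-transitive closure. We write $\sn(M)$ for the supremum of the lengths of reductions from $M$, and $\sn_\p(M)$ for that of $\p$-reductions. Since reduction is finitely branching, $M$ is strongly normalizing if and only if $\sn(M)$ is finite. Three facts follow from the rules and the order on labels.
\begin{description}
\item[(R1)] If $P\to P'$ then $P[N/x]\to P'[N/x]$ and $N[P/x]\tto N[P'/x]$.
\item[(R2)] If $j>\ell(P)$, the steps of $\gen a.P$ below the root correspond exactly to the steps of $P\{j/a\}$.
\item[(R3)] If $P\to P'$ then $\ell(P')\leq\ell(P)$.
\end{description}

\subsection{Types}

Simple types are built from atoms $o$ by $\tau\Rightarrow\rho$. Variables, abstractions and applications are typed as usual. A choice has type $\tau$ if both its branches do, and $\gen a.M$ has the type of $M$. Terms may have free variables. Atoms have \emph{order} $0$ and are called \emph{ground}, and $\mathrm{ord}(\tau\Rightarrow\rho)=\max(\mathrm{ord}(\tau)+1,\mathrm{ord}(\rho))$.

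\begin{definition}
A term has \emph{rank} $r$ if it has a simple typing in which the type of every abstraction has order at most $r$.
\end{definition}

Thus a term of rank $r$ also has every greater rank, and a term of rank $0$ has no abstractions.

\section{Long reductions}
\label{sec:long}

In a normal form, a choice with a smaller label lies above one with a greater label. Reductions become long when the order is the other way round.

\begin{definition}
A term without generators is \emph{$(k,m)$-loaded} if, for each $1\leq i\leq k$, it has at least $m$ choices labelled $i$, and every choice above a choice labelled $i$ has a label greater than $i$.
\end{definition}

\begin{lemma}[Expansion]
\label{lem:expand}
Let $k\geq1$ and let $N$ be both $(k,1)$-loaded and $(k-1,q)$-loaded. Select $m\geq1$ choices labelled $k$ in $N$, none at the root. Then $N$ reduces by at least $2^m-1$ permutative steps to a $(k-1,q2^{m-1})$-loaded term. If every selected choice is $x\oplus_kx$, this term is $(k-1,q2^m)$-loaded.
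\end{lemma}

\begin{proof}
No selected choice lies above another. Above each of them there are only abstractions, applications, and choices with greater labels. Writing $N=C[A\oplus_kB]$ for the first one, we therefore have $N\tto_\p C[A]\oplus_kC[B]$ in at least one step. Repeat this for the second one within $C[A]$ and within $C[B]$, and so on. The result is a complete tree of depth $m$ of choices $\oplus_k$, each of whose $2^m-1$ nodes took at least one step. Its leaves are the $2^m$ ways to resolve the selected choices in $N$. A choice of $N$ with label $i<k$ survives in at least half of the leaves, and in all of them if it is not below a selected choice. Its copies still have only greater labels above them.\qed
\end{proof}

\begin{lemma}
\label{lem:tower}
Let $k\geq1$.
\begin{enumerate}
\item If $N$ is $(k,m)$-loaded and $m\geq2$, then $\sn_\p(N)\geq\exp_k(m)-1$.
\item If $N$ is $(k,1)$-loaded and has $m\geq1$ occurrences of $x\oplus_kx$ below the root, then $\sn_\p(N)\geq\exp_k(m)-1$, and $\sn_\p(N)\geq\exp_k(m)$ if $k\geq2$.
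\end{enumerate}
\end{lemma}

\begin{proof}
In both cases Lemma~\ref{lem:expand} gives at least $2^m-1\geq1$ steps to a $(k-1,2^m)$-loaded term. In the first we take $q=m$ and use $m2^{m-1}\geq2^m$; in the second we take $q=1$. The first claim follows by induction on $k$, and the second follows from the first.\qed
\end{proof}

The \emph{closure} of a term with labels $1,\dots,k$ renames them $a_1,\dots,a_k$ and adds the prefix $\gen{a_1}\cdots\gen{a_k}$. By (R2) it inherits all reductions of the term.

To produce large loaded terms we use iteration. Write $F^mX$ for $F(\cdots(FX))$ with $m$ copies of $F$. Let $\tau_0=o$ and $\tau_{i+1}=\tau_i\Rightarrow\tau_i$. Given $H:\tau_1$ and $Y:\tau_0$, put $H_0=Y$, $H_1=H$, and $H_i=\lambda f.\lambda y.f(fy):\tau_i$ for $i\geq2$. For $r\geq1$ define
\[
 I_{r,m}(H,Y)=(H_r^m\,H_{r-1})\,H_{r-2}\cdots H_0~.
\]
For $r\geq2$, induction on $m$ gives $(H_r^mF)X\tto_\beta F^{2^m}X$. Hence $I_{r,m}(H,Y)$ reduces to $I_{r-1,2^m}(H,Y)$, and
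\begin{equation}
\label{eq:iter}
 I_{r,m}(H,Y)\tto_\beta H^KY\qquad\text{where }K=\exp_{r-1}(m)~.
\end{equation}
Besides $Y$, the term $I_{r,m}(H,Y)$ consists of $m+r-1$ applications and as many terms $H_i$, where $|H_i|=7$ for $i\geq2$. If $r\geq2$, it contains $H$ only once.

\begin{proposition}[Lower bounds]
\label{prop:lower}
For all $k,m\geq1$ there are label-closed terms:
\begin{enumerate}
\item of rank $0$ and size $3k+4m+1$, with $k$ generators, such that $\sn_\p\geq\exp_k(m)-1$, and $\sn_\p\geq\exp_k(m)$ if $k\geq2$;
\item of each rank $r\geq1$ and size at most $3k+8(m+r)$, with $k$ generators, all at the front, such that $\sn\geq\exp_{k+r}(m)-1$;
\item of each rank $r\geq2$ and size at most $8(m+r)$, with one generator and one choice, such that $\sn\geq\tow(\exp_{r-1}(m))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x:o$, and put $Q_0=x$ and $Q_i=Q_{i-1}\oplus_ix$, so that $|Q_i|=2i+1$.
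\begin{enumerate}
\item Take the closure of $z\,Q_{k-1}\,(x\oplus_kx)\cdots(x\oplus_kx)$, with $m$ copies of $x\oplus_kx$, and apply Lemma~\ref{lem:tower}.2.
\item Take the closure of $I_{r,m}(\lambda y.zyy,Q_k)$. By~\eqref{eq:iter} and further $\beta$-steps, its body reduces to a term built by application from $z$ and $\exp_r(m)$ copies of $Q_k$. This is $(k,\exp_r(m))$-loaded, and Lemma~\ref{lem:tower}.1 applies.
\item Take $I_{r,m}(G,x)$, where
\[
 G=\lambda y.\gen a.(\lambda u.y)(x\oplus_ax)~:~o\Rightarrow o~.
\]
It reduces to $G^Kx$ with $K=\exp_{r-1}(m)\geq2$. Writing $R_i=x\oplus_{a_i}x$, this $\beta$-reduces to
\[
 \gen{a_1}.\bigl(\lambda u.\gen{a_2}.(\lambda u.\cdots\gen{a_K}.(\lambda u.x)R_K\cdots)R_2\bigr)R_1~.
\]
The rules $\square\lambda$ and $\square\mathsf f$ bring the generators to the front, one after the other. The result is the closure of a $(K,1)$-loaded term, to which Lemma~\ref{lem:tower}.2 applies with one occurrence of $x\oplus_Kx$.\qed
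\end{enumerate}
\end{proof}

\section{Strong normalization}
\label{sec:SN}

Application distributes over every choice, and $\oplus_j$ distributes over $\oplus_i$ when $i<j$. This suggests reading $\oplus_1$ as addition, $\oplus_2$ as multiplication, and so on, with application at the top. The obstacle is that a bound label has no fixed place in this hierarchy, since its generator may be copied and moved. We therefore assign places while running the term on a stack machine.

\subsection{Run trees}

A \emph{state} $\st{d,M,S}$ consists of a \emph{counter} $d\in\mathbb N$, a term $M$ called the \emph{code}, and a finite \emph{stack} $S$ of terms. The empty stack is $\varepsilon$, and $MS$ is $M$ applied to the entries of $S$ in order.

\begin{definition}
The \emph{run tree} $T(s)$ of a state $s$ is the possibly infinite binary tree, with leaves $\bullet$ and inner nodes $\otimes,\circ_1,\circ_2,\dots$, given by:
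\begin{align*}
 T\st{d,x,S}&=\bullet\\
 T\st{d,MN,S}&=T\st{\max(d,\ell(N)),M,N\cdot S}\otimes T\st{0,N,\varepsilon}\\
 T\st{d,\lambda x.M,N\cdot S}&=T\st{d,M[N/x],S}\otimes\bullet\\
 T\st{d,\lambda x.M,\varepsilon}&=T\st{d,M,\varepsilon}\otimes\bullet\\
 T\st{d,M\oplus_jN,S}&=T\st{d,M,S}\circ_jT\st{d,N,S}\\
 T\st{d,\gen a.M,S}&=T\st{d,M\{j/a\},S}\circ_j\bullet\qquad(j=1+\max(d,\ell(M)))
\end{align*}
The states on the right are the \emph{successors} of the one on the left. A node $\circ_j$ has \emph{level} $j$. We put $T(M)=T\st{0,M,\varepsilon}$, and write $|T|$ for the number of nodes of $T$.
\end{definition}

The counter remembers the labels of arguments even after they have been consumed. This accounts for the extension of scope seen in the introduction.

The shape of a run tree depends neither on the counter nor on the labels. When only the shape matters we ignore both, and write $\st{M,S}$. A \emph{lowering} of a state is obtained by weakly decreasing its counter and any occurrences of integer labels, keeping the latter positive.

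\begin{lemma}[Lowering]
\label{lem:lower}
If $s'$ is a lowering of $s$, then $T(s')$ is $T(s)$ with levels weakly decreased.
\end{lemma}

\begin{proof}
The same clause applies to $s$ and $s'$. The level at the root, if any, does not increase, and the successors of $s'$ are lowerings of those of $s$.\qed
\end{proof}

\subsection{Evaluating a run tree}

Logarithms are to base $2$. For $j\geq1$ define an operation $\circ_j$ on the real interval $[\tow(j-1),\infty)$ by
\[
 x\circ_1y=x+y+1\qquad\qquad x\circ_{j+1}y=2^{(\log x)\,\circ_j\,(\log y)}~.
\]
These operations are commutative, and for $u,v\geq1$,
\begin{equation}
\label{eq:conj}
 \exp_{j-1}(u)\circ_j\exp_{j-1}(v)=\exp_{j-1}(u+v+1)~.
\end{equation}
Write $x\succ y$ for $x\geq y+1$.

\begin{lemma}
\label{lem:ops}
On the domain of $\circ_j$, and for $i<j$:
\begin{enumerate}
\item $x\circ_jz\succ x$, and $\circ_j$ preserves $\geq$ and $\succ$ in each argument;
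\item $x\circ_jy\geq x\circ_iy$;
\item $(x\circ_iy)\circ_jz\succ(x\circ_jz)\circ_i(y\circ_jz)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, it suffices that $(x\circ_jz)-x$ is at least $1$ and is non-decreasing in $x$. This is clear for $j=1$. For $j\geq2$, the induction hypothesis shows that
\[
 f(x)=\frac{x\circ_jz}{x}=2^{(\log x\,\circ_{j-1}\,\log z)-\log x}
\]
is at least $2$ and non-decreasing, and $(x\circ_jz)-x=x(f(x)-1)$.

The map $u\mapsto2^u$ preserves $\geq$ and $\succ$ on non-negative reals. So the other two claims reduce, by taking logarithms $i-1$ times, to the case $i=1$. For the second, it is enough to compare consecutive operations, and $x\circ_2y=2xy\geq x+y+1$ for $x,y\geq2$. For the third, let $w=x+y+1$. Then
\[
 w\circ_jz=wf(w)\geq xf(x)+yf(y)+2=\bigl((x\circ_jz)\circ_1(y\circ_jz)\bigr)+1~,
\]
as required.\qed
\end{proof}

\begin{definition}
Fix $c\geq0$. If $T(s)$ is finite and its levels are at most $c$, the \emph{value} $\mu_c(s)$ is obtained by evaluating $T(s)$ with $\bullet$ as $e=\tow(c)$ and $\otimes$ as $\circ_{c+1}$. Otherwise it is undefined. We put $\mu_c(M)=\mu_c\st{0,M,\varepsilon}$, and omit $c$ when it is fixed.
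\end{definition}

By Lemmas~\ref{lem:lower} and~\ref{lem:ops}, lowering keeps the value defined and does not increase it.

An \emph{extended step} is a reduction step or a \emph{projection}, which replaces a subterm $N\oplus_aP$ by $N$ or by $P$. Facts (R1)--(R3) hold for extended steps as well. A \emph{code step} on a state is an extended step in its code, and a \emph{stack step} is one in an entry of its stack.

\begin{lemma}[Decrease]
\label{lem:decrease}
Let $\mu(s)$ be defined and let $s'$ arise from $s$ by one step. Then $\mu(s')$ is defined, $\mu(s)\geq\mu(s')$ for a stack step, and $\mu(s)\succ\mu(s')$ for a code step.
\end{lemma}

\begin{proof}
By induction on $\lfloor\mu(s)\rfloor$. A successor $t$ of $s$ has $\mu(s)\succ\mu(t)$. So the induction hypothesis applies to $t$, and then along any sequence of steps and lowerings from $t$. In every case below, $T(s')$ is assembled from trees whose values are defined, using $\otimes$ and levels at most $c$. Thus $\mu(s')$ is defined. Let $s$ have counter $d$ and stack $S$.

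Suppose first that the step is not at the root of the code. Then the same clause applies to $s$ and $s'$, and by (R3) the level at the root does not increase. We claim that each successor of $s'$ arises from the corresponding successor of $s$ by zero or more steps and a lowering, and that a code step on $s$ yields a code step on at least one successor. The result then follows from the induction hypothesis and Lemma~\ref{lem:ops}.
\begin{itemize}
\item For a variable there are no successors and no code steps. For a choice the claim is immediate.
\item For an application $PN$, a step in $P$ or $S$ is a step of the same kind on the first successor. A step in $N$ is a code step on the second successor, and a stack step followed by a lowering of the counter on the first.
\item For an abstraction the claim is (R1). A step in the top of the stack becomes zero or more code steps.
\item For a generator, opened with label $j$ in $s$ and $j'\leq j$ in $s'$, perform the step using (R2) and then lower $j$ to $j'$ in the code.
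\end{itemize}

Now let the step be at the root of the code.
\begin{itemize}
\item \emph{Projections, $\mathsf i$, $\mathsf{void}$}: $s'$ is a successor of $s$. The rules $\mathsf c_1$ and $\mathsf c_2$ are projections below the root, and were treated above.

\item $\beta$: the state $s'$ is a lowering of a successor of a successor of $s$.

\item ${\oplus}\lambda$, ${\oplus}\mathsf f$, ${\oplus}{\oplus}_1$, ${\oplus}{\oplus}_2$: unfolding two clauses on each side gives, up to commutativity,
\[
 \mu(s)=(X\circ_iY)\circ_jZ\qquad\qquad\mu(s')=(X\circ_jZ)\circ_i(Y\circ_jZ)
\]
with $i<j\leq c+1$. Apply Lemma~\ref{lem:ops}.3.

\item ${\oplus}\square$, with code $\gen b.(N\oplus_iM)$: the generator gets a level $j>i$, and $\mu(s)=(X\circ_iY)\circ_je$, where $X$ and $Y$ are the values of $\st{d,N\{j/b\},S}$ and $\st{d,M\{j/b\},S}$. In $s'$ both generators get levels at most $j$. By lowering, $\mu(s')\leq(X\circ_je)\circ_i(Y\circ_je)$, and Lemma~\ref{lem:ops}.3 applies.

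\item ${\oplus}\mathsf a$, with code $N(M\oplus_iP)$: here $\mu(s)=Z\otimes(X\circ_iY)$, where $X=\mu(M)$, $Y=\mu(P)$, and $Z$ is the value of the first successor $t$ of $s$. The first successors of $\st{d,NM,S}$ and $\st{d,NP,S}$ arise from $t$ by a projection in the stack and a lowering. By induction their values are at most $Z$. So $\mu(s')\leq(Z\otimes X)\circ_i(Z\otimes Y)$, and Lemma~\ref{lem:ops}.3 applies.

\item $\square\mathsf f$, with code $(\gen a.N)M$: let $d'=\max(d,\ell(M))$. On both sides the generator gets level $j=1+\max(d',\ell(N))$. With $X=\mu\st{d',N\{j/a\},M\cdot S}$ and $Z=\mu(M)$,
\[
 \mu(s)=(X\circ_je)\otimes Z~\succ~(X\otimes Z)\circ_j(e\otimes Z)~\geq~(X\otimes Z)\circ_je=\mu(s')~.
\]

\item $\square\lambda$, with code $\lambda x.\gen a.N$: let $(N',S')$ be $(N[P/x],S'')$ if $S=P\cdot S''$, and $(N,\varepsilon)$ if $S=\varepsilon$. The generator gets level $j=1+\max(d,\ell(N'))$ in $s$, and level $1+\max(d,\ell(N))\leq j$ in $s'$. With $X=\mu\st{d,N'\{j/a\},S'}$ we have $\mu(s)=(X\circ_je)\otimes e$ and, by lowering, $\mu(s')\leq(X\otimes e)\circ_je$. Conclude as in the previous case, with $Z=e$.\qed
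\end{itemize}
\end{proof}

\begin{theorem}[Strong normalization]
\label{thm:SN}
A term $M$ is strongly normalizing if and only if $T(M)$ is finite. In that case, if the levels in $T(M)$ are at most $c$,
\[
 \sn(M)\leq\mu_c(M)\leq\exp_c(|T(M)|)~.
\]
\end{theorem}

\begin{proof}
If $T(M)$ is finite, the first inequality follows from Lemma~\ref{lem:decrease}. For the second, replace every operation by $\circ_{c+1}$. This does not decrease the value, and by~\eqref{eq:conj} it gives $\exp_c(|T(M)|)$.

Conversely, we show that $T\st{M,S}$ is finite if $MS$ is strongly normalizing, by lexicographic induction on $(\sn(MS),|MS|,|M|)$. For the first successor of an application, $MS$ is unchanged and the code is smaller. For any other successor $\st{M',S'}$, the term $M'S'$ is a proper subterm of $MS$, or a subterm of a term reached from $MS$ in at least one step, by
\begin{equation}
\label{eq:head}
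\begin{gathered}
 (\lambda x.P)NS'\to P[N/x]S'\qquad\qquad(\gen a.P)S\tto\gen a.(PS)\\
 (P\oplus_jN)S\tto PS\oplus_jNS~.
\end{gathered}
\end{equation}
So the triple decreases. For a generator we use (R2), opening it with a label greater than $\ell(PS)$, which does not affect the shape of the tree.\qed
\end{proof}

\begin{corollary}
\begin{enumerate}
\item If two terms agree after all generators and labels are deleted, then both are strongly normalizing or neither is.
\item Extend simple types by $\tau\cap\rho$ and $\forall\alpha.\tau$, with the usual Curry-style introduction and elimination rules. Every typable term is strongly normalizing.
\end{enumerate}
\end{corollary}

\begin{proof}
Deleting generators contracts the generator nodes of the run tree. Only finitely many of these can be consecutive, so finiteness is unaffected.

For the second claim we use orthogonality in the style of Krivine. For a set $X$ of stacks containing $\varepsilon$, let $X^\perp$ be the set of terms $M$ such that $T\st{M,S}$ is finite for all $S\in X$. It contains all variables, and only strongly normalizing terms. Interpret type variables by such sets $X$, interpret $\cap$ and $\forall$ by unions, and put
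\[
 \|\tau\Rightarrow\rho\|=\{\varepsilon\}\cup\{N\cdot S\mid N\in\|\tau\|^\perp,\ S\in\|\rho\|\}~.
\]
By induction on a derivation of $\Gamma\vdash M:\tau$, we have $M\sigma\in\|\tau\|^\perp$ whenever $\sigma(x)\in\|\rho\|^\perp$ for all $x:\rho$ in $\Gamma$. Indeed, $(-)^\perp$ turns unions into intersections, which handles $\cap$ and $\forall$. For each term constructor, the induction hypothesis says that all successors have finite trees; for an abstraction facing $\varepsilon$, we substitute its variable for itself.\qed
\end{proof}

\section{Bounds for simply typed terms}
\label{sec:typed}

To apply Theorem~\ref{thm:SN} we need to bound the levels and the size of a run tree. Both are controlled by its height, which we write $\hgt$.

\begin{lemma}
\label{lem:level}
Let $M$ be label-closed. At a node of $T(M)$ that is preceded on its branch by $g$ binding generators, the counter and all integer labels are at most $g$. Hence the level of the node is at most $g$ for a choice, and at most $g+1$ for a generator.
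\end{lemma}

\begin{proof}
By induction along the branch. Only a binding generator introduces a new integer label, and that label is at most $g+1$.\qed
\end{proof}

\begin{lemma}[Height]
\label{lem:height}
If $M$ has rank $r\geq1$, then $\hgt\,T(M)\leq\exp_{r-1}(|M|)$.
\end{lemma}

\begin{proof}
Define $E(v)=v$ and $E(v_0,\dots,v_p)=v_0+2^{E(v_1,\dots,v_p)}$. For $\vec v=(v_0,\dots,v_{r-1})\in\mathbb N^r$ and $p<r$ let
\[
 F_p(\vec v,w)=E(v_p,\dots,v_{r-2},v_{r-1}+w)~.
\]
This is at least $v_p$, is monotone in $\vec v$, and is strictly increasing in $w\in\mathbb N$. Also $F_0(\vec v,w)=E(v_0,\dots,v_{p-1},F_p(\vec v,w))$. If $w_1,w_2\geq1$ and $\vec v'$ is $\vec v$ with $v_p$ replaced by $F_p(\vec v,w_2)$, then
\begin{equation}
\label{eq:F}
 F_0(\vec v',w_1)\leq F_0(\vec v,w_1+w_2)~.
\end{equation}
It suffices to check this with $F_p$ in place of $F_0$. For $p=r-1$ the two sides are equal. Otherwise the left side is $v_p+2^{F_{p+1}(\vec v,w_2)}+2^{F_{p+1}(\vec v,w_1)}$, and both exponents are at most $F_{p+1}(\vec v,w_1+w_2)-1$.

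Fix the typing of $M$, and let variables carry their types. A stack $N_1\cdots N_m$ \emph{fits} a term of type $\rho_1\Rightarrow\dots\Rightarrow\rho_m\Rightarrow\rho$ if $N_i:\rho_i$ for all $i$. Its entries then have smaller order than the term. We define when a term $N$ of order $p$ is \emph{$\vec v$-good}, by induction on $p$; a stack is $\vec v$-good if its entries are. If $p\geq r$, then $N$ is always $\vec v$-good. If $p<r$, we require
\[
 \hgt\,T\st{N,S}\leq E(u_0,\dots,u_{p-1},v_p)
\]
for all $\vec u\geq\vec v$ and all $\vec u$-good stacks $S$ that fit $N$. This condition depends only on $v_0,\dots,v_p$, and it is preserved when $\vec v$ increases.

\emph{Claim.} Let $P$ be a subterm of $M$. For every $\vec v$, if $\sigma$ substitutes $\vec v$-good terms of the right types for some variables of order less than $r$, and $S$ is a $\vec v$-good stack that fits $P$, then
\[
 \hgt\,T\st{P\sigma,S}\leq F_0(\vec v,|P|)~.
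\]
The lemma is the case $P=M$ and $\vec v=\vec0$, with $\sigma$ and $S$ empty. We prove the claim by induction on $P$.
\begin{itemize}
\item \emph{Variable.} If it is not substituted, the height is $0$. If it is, and has order $p$, the height is at most $E(v_0,\dots,v_p)\leq F_0(\vec v,1)$.

\item \emph{Abstraction, choice, generator.} The induction hypothesis bounds the height for each successor by $F_0(\vec v,|P|-1)$. An abstraction binds a variable of order less than $r$, so an entry taken from the stack may be added to $\sigma$.

\item \emph{Application $P_1P_2$.} Let $w_i=|P_i|$, and let $N=P_2\sigma$ have order $p$. The tree of the second successor has height at most $F_0(\vec v,w_2)$. If $p\geq r$, then $N\cdot S$ is $\vec v$-good, and that of the first has height at most $F_0(\vec v,w_1)$.

If $p<r$, we show that $N$ is $\vec v'$-good, for $\vec v'$ as in~\eqref{eq:F}. Let $\vec u\geq\vec v'$ and let $S'$ be a $\vec u$-good stack that fits $N$. Its entries have order less than $p$, so it is also good for $\vec u'=(u_0,\dots,u_{p-1},v_p,\dots,v_{r-1})$. The terms in $\sigma$ are good for $\vec u'$ too, since $\vec u'\geq\vec v$. By induction,
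\[
 \hgt\,T\st{N,S'}\leq F_0(\vec u',w_2)=E(u_0,\dots,u_{p-1},v'_p)~,
\]
as required. The induction hypothesis for $P_1$ and $\vec v'$ now bounds the height for the first successor by $F_0(\vec v',w_1)$.

By~\eqref{eq:F}, in either case both heights are at most $F_0(\vec v,w_1+w_2)$, which is less than $F_0(\vec v,|P|)$.\qed
\end{itemize}
\end{proof}

For a term without abstractions, typed or not, the run tree is the syntax tree with an extra leaf at each generator. Together with Lemma~\ref{lem:height}, this gives for $M$ of any rank $r\geq0$
\begin{equation}
\label{eq:size}
 |T(M)|\leq\exp_r(2|M|)~.
\end{equation}

The height $n/3$ in low ranks needs a finer count. Tracing nodes through substitutions, every inner node of $T(M)$ comes from an inner node of $M$. Call $M$ \emph{non-repeating} if the inner nodes on any one branch of $T(M)$ come from distinct nodes of $M$. Every term without abstractions is non-repeating.

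\begin{lemma}
\label{lem:nonrep}
Every term of rank $1$ is non-repeating.
\end{lemma}

\begin{proof}
Number the inner nodes of the term $1,2,\dots$ in preorder. Call a state \emph{$i$-late} if the numbers along each branch of its tree exceed $i$ and strictly increase. A ground term $N$ is $i$-late if $\st{N,\varepsilon}$ is. This property persists when $i$ decreases.

Let the subterm $P$ carry the numbers in the interval $(i,i']$. Suppose that $\sigma$ substitutes $i'$-late terms for some ground variables, and that $S$ fits $P$ and its ground entries are $i'$-late. We show by induction on $P$ that $\st{P\sigma,S}$ is $i$-late.

An unsubstituted variable gives a leaf. A substituted one is ground, so $S=\varepsilon$ and the assumption applies. Otherwise the root has number $i+1$, and we need the successors to be $(i+1)$-late. For an abstraction, which binds a ground variable, and for a choice or generator, this is the induction hypothesis. For $P_1P_2$, let $P_1$ carry $(i+1,m]$ and $P_2$ carry $(m,i']$. By induction $\st{P_2\sigma,\varepsilon}$ is $m$-late. So the ground entries of $P_2\sigma\cdot S$ are $m$-late, and the induction hypothesis applies to $P_1$.\qed
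\end{proof}

\begin{lemma}
\label{lem:third}
Let $M$ be label-closed and non-repeating, with $k$ binding generators and $2k+q$ inner nodes. Then
\[
 \sn(M)\leq\exp_{k+2}(2q+10)\leq\tow(k+\lfloor q/3\rfloor+5)~.
\]
\end{lemma}

\begin{proof}
The tree $T(M)$ is finite, and by Lemma~\ref{lem:level} its levels are at most $c=k+1$. Read $\otimes$ as $\circ_{c+1}$, and give a node $\circ_j$ the \emph{weight} $\omega_j=2(3/4)^{c+1-j}\leq2$. For $u\geq1$,
\[
 \exp_{c+1}(u)\circ_j\exp_{c+1}(u)\leq\exp_{c+1}(u+\omega_j)~.
\]
To see this, let $t=c+1-j$ and $z=\exp_t(u)$. By~\eqref{eq:conj} the left side is $\exp_{j-1}(2^{z+1}+1)\leq\exp_j(z+2)$. Since $2\ln2>4/3$, the slope of $\exp_t$ on $[1,\infty)$ is at least $(4/3)^t$, so $z+2\leq\exp_t(u+\omega_j)$.

By induction on the tree it follows that $\mu_c(M)\leq\exp_{c+1}(1+W)$, where $W$ is the greatest total weight of a branch.

Mark each binding generator of $M$, together with one choice that it binds. This leaves $q$ inner nodes unmarked, and they contribute at most $2q$ to a branch. A marked choice on a branch is preceded there by its generator. By Lemma~\ref{lem:level}, the $g$-th binding generator on the branch and its marked choice have level at most $g$, where $g\leq k$. So the marked nodes contribute at most
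\[
 2\sum_{g=1}^k\omega_g\leq4\sum_{t\geq2}(3/4)^t=9~.
\]
Thus $W\leq2q+9$, and Theorem~\ref{thm:SN} gives the first inequality. The second holds because $2q+10\leq\tow(\lfloor q/3\rfloor+3)$.\qed
\end{proof}

We can now match the lower bounds. Among label-closed terms of size at most $n$, let $L_\p(n)$ be the maximum of $\sn_\p$ over all terms, $L(n)$ the maximum of $\sn$ over simply typed terms, and $L_r(n)$ that over terms of rank $r$. A second index $k$ restricts to terms with at most $k$ generators.

\begin{theorem}[Longest reductions]
\label{thm:main}
\begin{enumerate}
\item For $n\geq12$, each of $L_\p(n)$, $L_0(n)$ and $L_1(n)$ lies between
\[
 \tow(\lfloor n/3\rfloor-2)\qquad\text{and}\qquad\tow(\lfloor n/3\rfloor+5)~.
\]
\item For $r\leq1$, $k\geq1$ and $n\geq3k+16$,
\[
 \exp_{k+r}(\lfloor(n-3k)/8\rfloor-1)-1\leq L_{r,k}(n)\leq\exp_{k+r}(2n)~.
\]
The bounds for $r=0$ also hold for $L_{\p,k}(n)$.
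\item For $r\geq2$ and $n\geq8(r+1)$,
\[
 \tow(\exp_{r-1}(\lfloor n/8\rfloor-r))\leq L_{r,1}(n)\leq L_r(n)\leq\tow(\exp_{r-1}(n+2))~.
\]
\item For $n\geq24$,
\[
 \tow(\tow(\lfloor n/8\rfloor-2))\leq L(n)\leq\tow(\tow(2n))~.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are instances of Proposition~\ref{prop:lower}. For (1) use its first part with $m=1$ and $k=\lfloor n/3\rfloor-2$. For (2) use its first two parts with $m=\lfloor(n-3k)/8\rfloor-1$. Its third part gives (3) with $m=\lfloor n/8\rfloor-r$, and (4) with $m=1$ and $r=\lfloor n/8\rfloor-1$.

For the upper bounds on $\sn_\p(M)$, let $M^\flat$ be $M$ with every variable replaced by a fixed variable $z$, and every abstraction translated by $(\lambda x.N)^\flat=N^\flat z$. Steps ${\oplus}\lambda$ and $\square\lambda$ become steps ${\oplus}\mathsf f$ and $\square\mathsf f$, and the other $\p$-steps are preserved. So $\sn_\p(M)\leq\sn(M^\flat)$. The term $M^\flat$ has no abstractions, it has the same generators and the same number of inner nodes as $M$, and $|T(M^\flat)|\leq2|M|$.
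\begin{enumerate}
\item A term with $k$ binding generators has at least $k$ choices, and hence at least $k+1$ variable occurrences. If it has $2k+q$ inner nodes, then $3k+q<n$. Apply Lemma~\ref{lem:third} to $M^\flat$, or to $M$ itself by Lemma~\ref{lem:nonrep}.

\item The same terms are non-repeating, so a branch meets at most $k$ generators. By Lemma~\ref{lem:level} all levels are at most $k$. Apply Theorem~\ref{thm:SN} with~\eqref{eq:size}, or with the bound on $|T(M^\flat)|$.

\item Let $h=\exp_{r-1}(n)$. By Lemmas~\ref{lem:level} and~\ref{lem:height}, the run tree has levels at most $h$ and fewer than $2^{h+1}$ nodes. So $\sn(M)\leq\exp_{h+1}(h+1)\leq\tow(2h+1)$, and $2h+1\leq\exp_{r-1}(n+2)$.

\item A simply typed term of size at most $n$ has rank $n$. Indeed, given a typing, let $A$ be the set of types of its abstractions and of the functions in its applications, so that $|A|\leq n$. Put $\varphi(\tau\Rightarrow\rho)=\varphi(\tau)\Rightarrow\varphi(\rho)$ for types in $A$, and let $\varphi$ send all other types to $o$. Applying $\varphi$ gives a typing whose types have height at most $|A|$. Now apply the upper bound of (3), whose proof holds for all $n$, with $r=n$.\qed
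\end{enumerate}
\end{proof}

The size of these bounds is due to the free use of generators. In the call-by-name translation of~\cite{DGH}, generators and choices occur only as $\gen a.(N\oplus_aP)$ with $a$ not in $N$ or $P$. In the call-by-value translation, all generators are at the front of the term.

\begin{corollary}
Let $M$ be label-closed, of rank $r$ and size $n$. If $M$ is a call-by-name translation, then $\sn(M)\leq\exp_{r+1}(2n)$. If $M$ has $k$ generators, all at the front, then $\sn(M)\leq\exp_{k+r}(2n)$.
\end{corollary}

\begin{proof}
In the first case all arguments and generator terms met in the run tree are label-closed, so the counter stays $0$ and every level is $1$. In the second, the levels are at most $k$ by Lemma~\ref{lem:level}. Apply Theorem~\ref{thm:SN} and~\eqref{eq:size}.\qed
\end{proof}

\section{Confluence with bounds}
\label{sec:conf}

Closing a confluence diagram requires only some reduction, and we are free to choose a short one. The reductions of Section~\ref{sec:long} moved the greatest label first. We now move the least label first, as is usual for decision diagrams~\cite{ZP}. All implied constants in this section are absolute, and we do not claim that its bounds are optimal.

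We use the following results of~\cite[Sections~3 and~4]{DGH} on label-closed terms. Reduction is confluent, and every term $N$ has a unique $\p$-normal form $N^\p$. A \emph{complete step} $N\Rrightarrow P^\p$ is a parallel $\beta$-step from $N$ to $P$, which contracts any set of redexes present in $N$, followed by $\p$-reduction to normal form. The relation $\Rrightarrow$ has the diamond property, and $N\to_\beta P$ implies $N^\p\Rrightarrow P^\p$.

Call a term \emph{prenormal} if the function of each of its applications is a variable or an application.

\begin{lemma}
\label{lem:pshort}
A label-closed term $N$ of height $H$ reduces to $N^\p$ in $2^{O(H)}$ permutative steps, and $|N^\p|+2\leq3^{|N|}$. If $N$ is prenormal, then $N^\p$ is normal.
\end{lemma}

\begin{proof}
Write $\pi_0P$ and $\pi_1P$ for $P$ with every choice labelled $a$ resolved to the left and to the right, respectively. If $a$ is free in $P$ and is its least label, then $P\tto_\p\pi_0P\oplus_a\pi_1P$ in at most $5|P|$ steps. This follows by induction on $P$: once the immediate subterms containing $a$ have this form, at most three distribution steps and two steps $\mathsf c_1,\mathsf c_2$ finish the reduction.

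The label-closed terms of the following grammar are $\p$-normal.
\[
 U::=V~\mid~\gen a.(U_0\oplus_aU_1)\quad(U_0\neq U_1)\qquad\qquad V::=x~\mid~\lambda x.V~\mid~VU
\]
Thus $U$ is a tree of sums with leaves of the form $V$. By induction on $H$ we reduce $N$ to such a tree with at most $2^H$ leaves. Note that the root of $N$ is not a choice.
\begin{itemize}
\item For $\lambda x.N_1$ or $N_1N_2$, normalize the immediate subterms. Then move the abstraction or the argument to the leaves of $N_1^\p$, at two steps for each sum. Distinct summands remain distinct. The result has size at most $2|N_1^\p|$, respectively $|N_1^\p|(|N_2^\p|+2)$.
\item For $\gen a.P$, apply $\mathsf{void}$ and normalize $P$ if $a$ does not occur. Otherwise reduce to $\gen a.(\pi_0P\oplus_a\pi_1P)$ and normalize both $\pi_iP$, which are label-closed and of height less than $H$. If the results are equal, apply $\mathsf i$ and $\mathsf{void}$. The size is at most $|(\pi_0P)^\p|+|(\pi_1P)^\p|+2$.
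\end{itemize}
The size estimates give $|N^\p|+2\leq3^{|N|}$. The number of steps satisfies $f(0)=0$ and $f(H)\leq2f(H-1)+O(2^H)$, so it is $2^{O(H)}$. Finally, $\pi_0$ and $\pi_1$ preserve prenormality, and by induction the construction takes a prenormal application to an application. So it creates no $\beta$-redex from a prenormal term.\qed
\end{proof}

\begin{lemma}
\label{lem:short}
If $N$ is label-closed and $\hgt\,T(N)\leq h$, then $N$ reduces to normal form in $2^{O(h^2)}$ steps.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pshort}, it suffices to reach a prenormal term of height at most $h^2$ in $2^{O(h^2)}$ steps. We do so for all terms, by induction on $h$. We use only the rules $\beta$, ${\oplus}\mathsf f$ and $\square\mathsf f$, which do not compare labels. For $h=0$ the term is a variable.

Follow $T(N)$, without entering the second successors of applications, and perform the reductions~\eqref{eq:head} along the way. There are fewer than $2^h$ inner nodes, and each takes at most $h$ steps. The result is built by abstractions, choices and generators from terms $xN_1\cdots N_m$, where $x$ and each $N_i$ lie at depth at most $h$. So there are at most $2^h$ arguments $N_i$ in all. Each was pushed by an application node of $T(N)$, so its own run tree has height less than $h$. Reduce them by induction. The height of the result is at most $h+(h-1)^2\leq h^2$. The number of steps satisfies $b(h)\leq h2^h+2^hb(h-1)$, so it is $2^{O(h^2)}$.\qed
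\end{proof}

\begin{theorem}[Confluence]
Let $M$ be label-closed, and let $M\tto N_1$ and $M\tto N_2$ with $|N_1|,|N_2|\leq n$.
\begin{enumerate}
\item If each of the two reductions has at most $m$ $\beta$-steps, and any number of $\p$-steps, then $N_1$ and $N_2$ reach a common reduct within $\exp_{2m+1}(O(n))$ steps.
\item If $N_1$ and $N_2$ have rank $r\geq2$, then they reach their common normal form within $\exp_r(O(n))$ steps.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item A $\p$-step does not change the $\p$-normal form, so $M^\p$ reaches each $N_i^\p$ in at most $m$ complete steps. By the diamond property, both $N_i^\p$ reach a common term in at most $m$ complete steps. From $N_i$ this makes at most $2m+1$ phases, each a $\p$-normalization or a parallel $\beta$-step.

A parallel step from a term of size $s$ takes at most $s$ $\beta$-steps, performed from the inside out. Its result has size at most $2^s$, by induction using $|P[Q/x]|\leq|P|\,|Q|$. With Lemma~\ref{lem:pshort}, there is thus a constant $C\geq1$ such that $g(s)=2^{Cs}$ bounds both the length of a phase from size $s$ and the size of its result. Since $2Cg(s)\leq2^{2Cs}$, the iterates of $g$ satisfy $2Cg^t(n)\leq\exp_t(2Cn)$. The total length is at most $2g^{2m+1}(n)\leq\exp_{2m+1}(2Cn)$.

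\item By Lemmas~\ref{lem:height} and~\ref{lem:short}, each $N_i$ normalizes in $2^{O(h^2)}$ steps with $h=\exp_{r-1}(n)$. For $r\geq2$ this is $\exp_r(O(n))$. The two normal forms agree by confluence.\qed
\end{enumerate}
\end{proof}

\end{document}
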